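\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\Lint}{L^{\mathrm{int}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
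\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{\Large A short proof of the upper bound on the denominator\\
of Eisenstein classes in Bianchi manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branchereau bounded the denominator of the Eisenstein cohomology of
$\SL_2(\Ocal)\backslash\HH_3$ by a special value of a Hecke $L$-function. His argument rests on Ito's Fourier expansions, on integrality theorems of Sczech and Damerell, and on the periods of the Galois conjugates of a CM elliptic curve. We prove the same bound, at all primes and with the same constant, without quoting any of these. We work one prime at a time, using Poisson summation for a Gaussian and the group law of a single cubic curve.
\end{abstract}

\tableofcontents

\section{Introduction}

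Fix an imaginary quadratic field $K\subset\C$ of discriminant $D<-4$, so that the only units of its ring of integers $\Ocal$ are $\pm1$. Write $h$ for the class number, $H$ for the Hilbert class field and $\Gamma$ for $\SL_2(\Ocal)$. The quotient $Y_\Gamma=\Gamma\backslash\HH_3$ of hyperbolic $3$-space has a Borel--Serre compactification $X_\Gamma$, whose boundary consists of $h$ tori. Harder's Eisenstein series \cite{Ha} define a map
\[
\Eis\colon H^1(\partial X_\Gamma;\C)\longrightarrow H^1(Y_\Gamma;\C).
\]

Choose a character $\chi$ of the group of fractional ideals such that $\chi((\alpha))=\alpha^{-2}$, and a number field $F\subset\C$ containing $H$ and the values of $\chi$. Call a cohomology class \emph{integral} if it takes values in $\Ocal_F$ on integral cycles. Let $\Lcal_0$ be the module of integral classes in the image of $\Eis$, and let $\Lcal_{\Eis}$ be the image of the integral classes of the boundary. The two are compared by the denominator
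\[
\Den(\Lcal_{\Eis})=\{\lambda\in F\mid\lambda\Lcal_{\Eis}\subset\Lcal_0\}.
\]

Harder predicts that such denominators are governed by $L$-values. Berger \cite{Be} obtained lower bounds of this kind, and Branchereau \cite{Br} an upper bound. To state the latter, put, for $\Omega\in\C^\times$,
\begin{equation}\label{mu}
\Lint_\Omega=(4\sqrt D)^h\,\Omega^{-2h}L(\chi\circ\N_{H/K},0),
\qquad
\mu_\Omega=\frac{1}{2\sqrt D}\,\Lint_\Omega .
\end{equation}
If $h=1$ or $D\equiv1\bmod 8$ there is a canonical period $\Omega$, recalled in Section \ref{secperiod}. For this period, $\Lint_\Omega$ is denoted $\Lint(\chi\circ\N_{H/K},0)$. Our purpose is to give a short proof of Branchereau's result.

\begin{thm*}[Theorem \ref{main}]
If $h=1$ or $D\equiv1\bmod8$, then
\[
\frac1{2\sqrt D}\,\Lint(\chi\circ\N_{H/K},0)\,\Ocal_F\subset\Den(\Lcal_{\Eis}).
\]
\end{thm*}

Section \ref{secrel} compares our conventions with those of \cite{Br}, and gives a bound for the remaining discriminants.

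\paragraph{The idea of the proof.}
The Eisenstein form $E_\afrak$ is a sum over the pairs that generate an ideal $\afrak$. As in \cite{Br}, we compare it with the sum $\Ehat_\afrak$ over all pairs in $\afrak$. The transition matrix has the $L$-value as its determinant. The difficulty is to show that this matrix and the forms $\Ehat_\afrak$ are integral after normalization. Three observations make this short.

First, the question is local at a prime $p$, and every ideal class contains an ideal prime to $p$. The quantities attached to all the cusps thus become sums over torsion points of order prime to $p$ on \emph{one} elliptic curve. The conjugate curves, their periods, and the factorization of quotients of $\Delta$ are no longer needed.

Second, on these points the Eisenstein series of weight one is additive up to the slope of a chord, and this slope is $p$-integral. Modulo $p$-integers the series is therefore a homomorphism from a group of order prime to $p$, and so it vanishes.

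Third, $\Ehat_\afrak$ is an integral of a sum of Gaussians. One estimate gives its limit at the cusp $\infty$ up to an unknown constant, and the torsion of $\SL_2(\Z)$ determines that constant. This replaces the Fourier--Bessel expansions and the functional equation. No constant term at another cusp is computed.

\paragraph{Earlier work.}
The passage from $E_\afrak$ to $\Ehat_\afrak$ and the use of the determinant are Branchereau's. Proposition \ref{periods} is Ito's identification \cite{It} of the periods of $\Ehat_\afrak$ with Sczech's cocycle; see also Weselmann \cite{Wes}. We take from Bergeron, Charollois and Garc\'ia \cite{BCG} the idea of moving the path to a cusp, which is also used in \cite{Br}, and that of splitting a Gaussian along a geodesic between cusps.

Proposition \ref{sums} and Corollary \ref{hatint} are local forms of the theorems of Damerell \cite{Da} and Sczech \cite[Satz 4]{Sc1}. We prove them in full, but claim no novelty for the statements or for the classical devices involved, some of which may also occur in the original proofs. In particular, see \cite{KM} for the link between weight one series and slopes, and \cite[Ch.~III]{Ma} for identities like \eqref{cm}. A different, algebro-geometric construction of Eisenstein classes for Bianchi groups, with $D$ inverted, is given by Du \cite{Du}.

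Apart from textbook facts on number fields and elliptic curves, we quote only what is needed to state the theorem: the existence of the map $\Eis$ and the definition of the canonical period.

\section{Eisenstein series and torsion points}

\subsection{Admissible periods}\label{secperiod}

Call $\Omega\in\C^\times$ \emph{admissible} if the Weierstrass invariants $g_2,g_3$ of the lattice $\Omega\Ocal$ belong to $\Ocal_H$. The canonical period of \cite[\S2.1]{Br} is defined by prescribing these invariants. For $h=1$ they are certain rational integers. For $h>1$ and $D\equiv1\bmod8$ they are the real elements
\[
g_2=12D(\varepsilon-16),\qquad g_3=(2\sqrt D)^3\sqrt{\varepsilon\,(j(\Ocal)-1728)}
\]
of $\Ocal_H$, where $\varepsilon$ is a certain unit of $H$; see \cite[\S5]{Sc2}. We use two properties of the canonical period, both visible from this description.
\begin{itemize}
\item[(P1)] It is admissible and $\Omega^2$ is real. Indeed, a lattice with real invariants is its own conjugate, so $\bar\Omega=\pm\Omega$.
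\item[(P2)] If $h>1$, then $\Omega'=(2\sqrt D)^{1/2}\,\Omega$ is admissible too. Its invariants are $3(\varepsilon-16)$ and $\sqrt{\varepsilon\,(j(\Ocal)-1728)}$.
\end{itemize}

\subsection{Kronecker--Eisenstein series}

For a lattice $L\subset\C$ of covolume $V$, a point $x\in\C$ and $k=0,1,2$, put
\[
\theta_k(x,L,t)=\sum_{w\in x+L}\bar w^k e^{-t|w|^2}\qquad(t>0).
\]
There is an $\epsilon>0$, depending only on $L$, such that uniformly in $x$ and $t$
\begin{equation}\label{poisson}
\theta_0=\frac{\pi}{Vt}+O(e^{-\epsilon/t}),\qquad
\theta_1=O(e^{-\epsilon/t}),\qquad \theta_2=O(e^{-\epsilon/t}).
\end{equation}
For $t\ge1$ this only says that the sums are bounded. For $t\le1$ it follows from Poisson summation, since the Fourier transform of $\bar w^ke^{-t|w|^2}$ is a constant times $t^{-k-1}\bar\xi^ke^{-\pi^2|\xi|^2/t}$.

For $k=1,2$ and fixed $x$, the function $\theta_k$ also decays exponentially as $t\to\infty$. Taking its Mellin transform shows that the series below continues to an entire function of $s$, and that
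\begin{equation}\label{mellin}
G_k(x,L):=\sum_{0\ne w\in x+L}w^{-k}|w|^{-2s}\Big|_{s=0}
=\int_0^\infty\theta_k(x,L,t)\,t^{k-1}dt .
\end{equation}
We write $G_2(L)=G_2(0,L)$. For $\lambda\in\C^\times$ and a lattice $L'\supset L$, the definition gives
\begin{equation}\label{dist}
G_k(\lambda x,\lambda L)=\lambda^{-k}G_k(x,L),\qquad
G_k(x,L')=\sum_{y\in(x+L')/L}G_k(y,L).
\end{equation}
In particular $G_1$ is odd in $x$. For $x\notin L$ we have the classical relations with the Weierstrass functions of $L$ (see \cite{We}):
\begin{equation}\label{weier}
G_2(x,L)=\wp(x)+G_2(L),\qquad
G_1(x,L)=\zeta(x)+(\text{an $\R$-linear function of }x).
\end{equation}
To see them, subtract from each term $w=x+\ell$ with $\ell\neq0$ its Taylor polynomial of degree $2-k$ in $x,\bar x$. What remains converges absolutely for $\re(s)>-\frac12$, and is the Weierstrass series at $s=0$.

Finally, if $\Ocal L=L$ and $a,c\in\Ocal$ with $c\ne0$, we define Sczech's sum
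\[
S(a,c,L)=\frac1c\sum_{x\in c^{-1}L/L}G_1(x,L)\,G_1(ax,L).
\]

\subsection{Integrality at a prime}\label{secprime}

Fix an admissible $\Omega$ and a prime number $p$. Let $\bar R$ be the ring of algebraic numbers that are integral at every prime above $p$, and let $R=\bar R\cap H$. A fractional ideal is \emph{prime to $p$} if no prime above $p$ occurs in its factorization.

Put $\Lambda=\Omega\Ocal$. The functions $X=2\wp$ and $Y=\sqrt2\,\wp'$ identify $\C/\Lambda$ with the curve
\[
C\colon\ Y^2=X^3-g_2X-2g_3 .
\]
Any $\sigma\in\Aut(\C/H)$ acts on the points of $C$. Since $K\subset H$, the endomorphisms of $C$ are defined over $H$ \cite[II.2.2(b)]{Si2}. So $\sigma$ acts $\Ocal$-linearly on each $C[n]\simeq\Ocal/n\Ocal$, hence as multiplication by an element of $\Ocal$. It follows that
\begin{equation}\label{galois}
\text{$\sigma$ maps every finite $\Ocal$-submodule of $C$ or of $C\times C$ onto itself.}
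\end{equation}
Let $T\subset C$ be the group of points of finite order prime to $p$, and put
\[
f_1(x)=\sqrt2\,G_1(x,\Lambda),\qquad f_2(x)=2\sqrt D\,G_2(x,\Lambda).
\]

\begin{lem}\label{torsion}
For $x\in T$, $k=1,2$ and $\sigma\in\Aut(\C/H)$, we have $f_k(x)\in\bar R$ and $f_k(\sigma x)=\sigma f_k(x)$.
\end{lem}

\begin{proof}
\emph{The coordinate $X$.} Recall that $X(nx)=\phi_n(X(x))/\psi_n^2(X(x))$, where the division polynomials $\phi_n,\psi_n^2\in\Ocal_H[X]$ have leading terms $X^{n^2}$ and $n^2X^{n^2-1}$, and $\psi_n^2$ vanishes at the nonzero points of $C[n]$ \cite[Exercise 3.7]{Si1}. Hence $X(x)\in\bar R$ for $0\neq x\in T$. The same is true if $x$ has even order $2n$. In that case $X(nx)$ is a root of the cubic, hence integral, and $X(x)$ is a root of the monic polynomial $\phi_n-X(nx)\psi_n^2$.

\emph{Weight one.} For $x,y\in T$ put $\delta(x,y)=f_1(x+y)-f_1(x)-f_1(y)$. If one of $x$, $y$, $x+y$ is zero, then $\delta(x,y)=0$ because $f_1$ is odd. Otherwise, \eqref{weier} and the addition formulas for $\zeta$ and $\wp$ give
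\[
\delta(x,y)=\frac{Y(x)-Y(y)}{X(x)-X(y)},\qquad
\delta(x,y)^2=X(x)+X(y)+X(x+y),
\]
where the quotient means the slope of the tangent if $x=y$. By the second formula $\delta(x,y)\in\bar R$, so $f_1$ induces a homomorphism $T\to\C/\bar R$. It is zero, because the integers prime to $p$ are units of $\bar R$. By the first formula $\delta(\sigma x,\sigma y)=\sigma\delta(x,y)$. So $x\mapsto f_1(\sigma x)-\sigma f_1(x)$ is a homomorphism from the torsion group $T$ to $\C$, and it is zero as well.

\emph{Weight two.} Since $f_2(x)=f_2(0)+\sqrt D\,X(x)$ for $x\ne0$, it suffices to show that $f_2(0)\in R$. Write $\Ocal=\Z+\Z\tau$ with $\tau-\bar\tau=\sqrt D$, and let $\alpha\in\tau+\Z$. By \eqref{dist} and \eqref{weier},
\[
\alpha^2G_2(\Lambda)=G_2(\alpha^{-1}\Lambda)
=\alpha\bar\alpha\,G_2(\Lambda)+\sum_{0\neq x\in C[\alpha]}\wp(x).
\]
As $\alpha-\bar\alpha=\sqrt D$, this reads
\begin{equation}\label{cm}
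\alpha f_2(0)=\sum_{0\neq x\in C[\alpha]}X(x).
\end{equation}
The sum lies in $H$ by \eqref{galois}. If $p$ is odd, choose $\alpha$ with $p\nmid\alpha\bar\alpha$, which is possible because a monic quadratic polynomial has at most two roots modulo $p$. Then $\alpha\in R^\times$ and $C[\alpha]\subset T$, so $f_2(0)\in R$. If $p=2$, then $X(x)\in\bar R$ for every nonzero torsion point $x$, and we subtract \eqref{cm} for $\alpha=\tau$ from \eqref{cm} for $\alpha=\tau+1$.
\end{proof}

\begin{prop}\label{sums}
Let $L=\Omega\afrak$ with $\afrak$ prime to $p$, and let $a,c\in\Ocal$ with $c$ prime to $p$. Then $2\sqrt D\,G_2(L)$ and $2S(a,c,L)$ belong to $R$.
\end{prop}

\begin{proof}
Both numbers are homogeneous of degree $-2$ in $L$. After dividing $L$ by an integer prime to $p$, we may assume that $L\supset\Lambda$. Then $c^{-1}L/\Lambda\subset T$, and \eqref{dist} gives
\[
2\sqrt D\,G_2(L)=\sum_{x\in L/\Lambda}f_2(x),\qquad
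2S(a,c,L)=\frac1c\sum_{\substack{x,y\in c^{-1}L/\Lambda\\ y-ax\in L/\Lambda}}f_1(x)f_1(y).
\]
Both sums are indexed by finite $\Ocal$-modules. By Lemma \ref{torsion} and \eqref{galois}, they lie in $\bar R$ and are fixed by $\Aut(\C/H)$.
\end{proof}

\section{Eisenstein cohomology}

\subsection{The Eisenstein map}

We use coordinates $(z,v)\in\C\times\R_{>0}$ on $\HH_3$. A closed $\Gamma$-invariant $1$-form $E$ has \emph{periods}
\[
E(\gamma)=\int_u^{\gamma u}E\qquad(\gamma\in\Gamma),
\]
which do not depend on $u\in\HH_3$ and define a homomorphism $\Gamma\to\C$. The images of these paths generate $H_1(Y_\Gamma;\Z)$. Thus the class of $E$ is integral exactly when its periods lie in $\Ocal_F$.

For $g=\smat abmn\in\SL_2(\C)$ put $w=mz+n$ and $Q=|w|^2+|mv|^2$. If $m\ne0$, then
\begin{equation}\label{action}
g(z,v)=\Big(\frac am-\frac{\bar w}{mQ},\ \frac vQ\Big).
\end{equation}
Differentiation gives the following formula, which holds for $m=0$ by continuity:
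\[
\eta_{m,n}(s):=g^*(v^sdz)
=v^s\,\frac{\bar w^2\,dz+2\bar w\bar m v\,dv-\bar m^2v^2\,d\bar z}{Q^{s+2}} .
\]
For $\lambda\in\C^\times$ we have
\begin{equation}\label{homog}
\eta_{\lambda m,\lambda n}(s)=\lambda^{-2}|\lambda|^{-2s}\,\eta_{m,n}(s).
\end{equation}

Let $\afrak$ be a fractional ideal. The matrices of $\SL_2(K)$ with top entries in $\afrak^{-1}$ and bottom entries in $\afrak$ form one coset $M\Gamma$, and their bottom rows are the pairs that generate $\afrak$. The cusp attached to the class of $\afrak$ is $r=M^{-1}\infty$. Let $\Gamma_r$ be the group of unipotent elements of $\Gamma$ fixing $r$. Then $M\Gamma_rM^{-1}$ is the group of translations by $\afrak^{-2}$, so $M$ identifies the boundary torus at $r$ with $\C/\afrak^{-2}$. A class on this torus is represented by a form $\omega=\alpha\,dz+\beta\,d\bar z$, which we also view as the $\R$-linear function $\omega(z)=\alpha z+\beta\bar z$. It is integral when $\omega(\afrak^{-2})\subset\Ocal_F$.

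The definition of $\Eis$ is as follows (\cite{Ha}; see also \cite[\S3.1]{Be}). The series
\[
\sum_{\gamma\in\Gamma_r\backslash\Gamma}(M\gamma)^*(v^s\omega)
\]
converges for large $\re(s)$ and has a meromorphic continuation which is regular at $s=0$. Its value there is a closed $\Gamma$-invariant form, whose class is $\Eis(\omega)$. The coset $\Gamma_r\gamma$ is determined by the bottom row of $M\gamma$. Hence $\Eis(dz)$ is represented by
\[
E_\afrak=\sum_{m\Ocal+n\Ocal=\afrak}\eta_{m,n}(s)\Big|_{s=0},
\]
and $\Eis(d\bar z)$ by the complex conjugate form. Therefore
\begin{equation}\label{eisomega}
\Eis(\omega)(\gamma)=\omega\big(E_\afrak(\gamma)\big).
\end{equation}

\subsection{Sums over a lattice and the $L$-function}

For $L=\lambda\afrak$ with $\lambda\in\C^\times$, put
\[
\Ehat_L=\sum_{(m,n)\in L^2\smallsetminus\{0\}}\eta_{m,n}(s)\Big|_{s=0}=\lambda^{-2}\Ehat_\afrak .
\]
The next lemma shows in particular that this is a well-defined closed $\Gamma$-invariant form.

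\begin{lem}\label{matrix}
Let $\afrak_1,\dots,\afrak_h$ represent the ideal classes, and let $A$ be the matrix with entries $A_{ij}=\frac12G_2(\afrak_i\afrak_j^{-1})$. Then
\[
\Ehat_{\afrak_i}=\sum_jA_{ij}E_{\afrak_j},\qquad
\det A=L(\chi\circ\N_{H/K},0)\in\R .
\]
\end{lem}

\begin{proof}
A nonzero ideal contained in $\afrak_i$ equals $\lambda\afrak_j$ for a unique $j$ and some $\lambda\in\afrak_i\afrak_j^{-1}$, unique up to sign. Sorting the pairs $(m,n)$ by the ideal they generate and using \eqref{homog}, we get the first formula.

Let $\psi$ be one of the $h$ twists of $\chi$ by a character of the class group. The same sorting gives
\[
\frac{\psi(\afrak_i)}{\N(\afrak_i)^s}\,L(\psi,s)
=\sum_j\frac{\psi(\afrak_j)}{\N(\afrak_j)^s}\cdot
\frac12\sum_{0\ne\lambda\in\afrak_i\afrak_j^{-1}}\lambda^{-2}|\lambda|^{-2s}.
\]
At $s=0$ this says that $(\psi(\afrak_j))_j$ is an eigenvector of $A$ with eigenvalue $L(\psi,0)$. These $h$ vectors are linearly independent, by independence of characters. So $\det A=\prod_\psi L(\psi,0)$, which is $L(\chi\circ\N_{H/K},0)$ by class field theory. Finally, $\bar A$ is the matrix attached to the representatives $\bar\afrak_i$, so it has the same determinant.
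\end{proof}

\subsection{Computation of the periods}

Write $I(z)=z-\bar z$.

\begin{prop}\label{periods}
For matrices in $\Gamma$, with $c\ne0$ in the second formula, we have
\[
\Ehat_L\begin{pmatrix}1&b\\0&1\end{pmatrix}=G_2(L)\,I(b),\qquad
\Ehat_L\begin{pmatrix}a&b\\c&d\end{pmatrix}=G_2(L)\,I\Big(\frac{a+d}c\Big)-S(a,c,L).
\]
\end{prop}

\begin{proof}
For large $\re(s)$ the series defining $\Ehat_L$ equals $\frac{v^s}{\Gamma(s+2)}\int_0^\infty\Theta(t)\,t^{s+1}dt$, where
\[
\Theta(t)=\sum_{m\in L}e^{-t|mv|^2}\sum_{w\in mz+L}
\big(\bar w^2\,dz+2\bar w\bar mv\,dv-\bar m^2v^2\,d\bar z\big)\,e^{-t|w|^2}.
\]
Apply \eqref{poisson} to the inner sum for each $m\neq0$. Uniformly in $z$, we get
\[
\Theta(t)=\theta_2(0,L,t)\,dz-\frac{\pi v^2}{Vt}\,\theta_2(0,L,tv^2)\,d\bar z
+O\Big(\sum_{m\ne0}(1+|mv|^2)\,e^{-\epsilon/t-t|mv|^2}\Big).
\]
Half of $\epsilon/t+t|mv|^2$ is at least $\sqrt\epsilon\,|mv|$. So for $v$ bounded away from $0$ the error is $O(e^{-\epsilon'(1/t+tv^2)})$, for some $\epsilon'>0$. Thus all three terms decay rapidly as $t\to0$ and as $t\to\infty$, and we may set $s=0$ in the integral:
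\begin{equation}\label{limit}
\Ehat_L=\int_0^\infty\Theta(t)\,t\,dt=G_2(L)\,dz+\kappa\,d\bar z+o(1).
\end{equation}
Here $\kappa=-\frac\pi V\int_0^\infty\theta_2(0,L,t)\,dt$ is a constant. By dominated convergence, the coefficients of the term $o(1)$ tend to $0$ as $v\to\infty$, uniformly in $z$.

Integrating from $(0,v)$ to $(b,v)$ and letting $v\to\infty$, we find that the period of $\smat1b01$ is $G_2(L)b+\kappa\bar b$. But $\smat1101=\smat01{-1}0\smat0{-1}11$ is a product of two elements of finite order, so its period is zero. Hence $\kappa=-G_2(L)$, and the first formula follows.

Now let $c\ne0$. By \eqref{action}, the matrix $\smat abcd$ maps the first point of the path
\[
\Big(-\frac dc,\ v\Big)\longrightarrow\Big(\frac ac,\ v\Big)
\longrightarrow\Big(\frac ac,\ \frac1{|c|^2v}\Big)
\]
to the last. Let $v\to\infty$. By \eqref{limit}, the integral over the horizontal segment tends to $G_2(L)I(\frac{a+d}c)$. The vertical segment exhausts the line $z=a/c$, oriented downwards. On this line $(m,w)$ runs through the disjoint union of the products $(cx+cL)\times(ax+L)$, for $x\in c^{-1}L/L$. So the restriction of $\Theta(t)$ to the line is
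\[
\sum_{x\in c^{-1}L/L}\theta_1(cx,cL,tv^2)\,\theta_1(ax,L,t)\;2v\,dv .
\]
With the variable $t'=tv^2$, the upward integral of $\Ehat_L$ becomes
\[
\sum_{x\in c^{-1}L/L}\int_0^\infty\theta_1(cx,cL,t')\,dt'\int_0^\infty\theta_1(ax,L,t)\,dt .
\]
These integrals converge absolutely, which justifies the change in the order of integration. By \eqref{mellin} and \eqref{dist}, the sum equals $S(a,c,L)$.
\end{proof}

\begin{cor}\label{hatint}
Let $\Omega$, $p$ and $R$ be as in Section \ref{secprime}. If $\afrak$ is prime to $p$, then all periods of $2\Ehat_{\Omega\afrak}$ lie in $R$.
\end{cor}

\begin{proof}
The map $I$ sends the ring $\Z_{(p)}+\Z_{(p)}\tau$ of $p$-integral elements of $K$ into $\sqrt D\,\Z_{(p)}$. So Propositions \ref{sums} and \ref{periods} give the claim for the matrices $\smat1b01$, and for the matrices whose lower left entry is prime to $p$. These generate $\Gamma$. Indeed, they include $\smat0{-1}10$, so the group they generate contains every $\smat10e1$. Given $\gamma=\smat abcd\in\Gamma$, choose $e\in\Ocal$ divisible by exactly those primes above $p$ that do not divide $c$. Since $a$ and $c$ are coprime, the lower left entry $c+ea$ of $\smat10e1\gamma$ is prime to $p$.
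\end{proof}

\section{Denominators of Eisenstein classes}

\subsection{The upper bound}

We first treat the forms $E_\afrak$. This step applies to every discriminant $D<-4$.

\begin{prop}\label{general}
Let $\Omega$ be admissible. Then $\Lint_\Omega\in\Ocal_H$, and for every fractional ideal $\afrak$ and every $\gamma\in\Gamma$,
\[
\mu_\Omega\,E_\afrak(\gamma)\,\afrak^2\subset\Ocal_H .
\]
\end{prop}

\begin{proof}
It suffices to fix a prime $p$ and prove both claims with $R$ in place of $\Ocal_H$. Choose representatives $\afrak_1,\dots,\afrak_h$ prime to $p$. By Proposition \ref{sums}, the matrix
\[
B=4\sqrt D\,\Omega^{-2}A=\Big(2\sqrt D\,G_2(\Omega\afrak_i\afrak_j^{-1})\Big)_{i,j}
\]
has entries in $R$. Lemma \ref{matrix} gives $\Lint_\Omega=\det B\in R$, and the identity of column vectors $B\,(E_{\afrak_j})_j=2\sqrt D\,(2\Ehat_{\Omega\afrak_i})_i$. Multiplying by the adjugate of $B$, we obtain
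\[
\mu_\Omega\,(E_{\afrak_j})_j=\adj(B)\,(2\Ehat_{\Omega\afrak_i})_i .
\]
The right side has periods in $R$ by Corollary \ref{hatint}. Since $\afrak_j\subset R$, the claim holds for $\afrak=\afrak_j$. It then holds for every $\afrak$, because by \eqref{homog} the set $E_\afrak(\gamma)\,\afrak^2$ depends only on the class of $\afrak$.
\end{proof}

\begin{thm}\label{main}
Suppose that $h=1$ or $D\equiv1\bmod 8$. Let $\Omega$ be the canonical period and let $\mu=\mu_\Omega=\frac1{2\sqrt D}\Lint(\chi\circ\N_{H/K},0)$. Then the forms $\mu\,\chi(\afrak)^{-1}E_\afrak$ are integral, and
\[
\mu\,\Lcal_{\Eis}\subset\Lcal_0 .
\]
\end{thm}

\begin{proof}
Taking $h$-th powers shows that $\chi(\afrak)^{-1}$ generates $\afrak^2\Ocal_F$. So the first assertion follows from Proposition \ref{general}.

For the second, by $\Ocal_F$-linearity it is enough to consider a class $\omega$ on a single torus $\C/\afrak^{-2}$, with $\omega(\afrak^{-2})\subset\Z$. The different of $K$ is generated by $\sqrt D$, so $\omega(z)=I(\beta z)/\sqrt D$ for some $\beta\in\afrak^2$. Let $\gamma\in\Gamma$ and put $y=\mu\beta E_\afrak(\gamma)$, which lies in $\Ocal_H$ by Proposition \ref{general}. By (P1) and Lemma \ref{matrix}, both $\Omega^2$ and the $L$-value are real, so \eqref{mu} gives $\bar\mu=(-1)^{h-1}\mu$. Hence, by \eqref{eisomega},
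\begin{equation}\label{last}
\mu\Eis(\omega)(\gamma)=\frac{y+(-1)^h\,\bar y}{\sqrt D}.
\end{equation}
If $h=1$, then $y\in\Ocal$ and the right side is a rational integer. If $h>1$, apply Proposition \ref{general} to the period $\Omega'$ of (P2). As $\mu=(2\sqrt D)^h\mu_{\Omega'}$, we get $y\in\sqrt D\,\Ocal_H$. This ideal is stable under complex conjugation, so the right side of \eqref{last} lies in $\Ocal_H$.
\end{proof}

\subsection{Relation to the work of Branchereau}\label{secrel}

\begin{rmk}
The form $\chi(\afrak)^{-1}E_\afrak$ is the one called $E_{\chi,\afrak}$ in \cite{Br}, so the first assertion of Theorem \ref{main} is that of \cite[Theorem 4.3]{Br}. There $\Lcal_{\Eis}$ is identified with the span of these forms. We have used its definition as the image of all integral boundary classes. These include $(dz-d\bar z)/\sqrt D$ on $\C/\Ocal$, which is not an integral combination of $dz$ and $d\bar z$. The second half of the proof is there to cover such classes.
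\end{rmk}

\begin{rmk}
In \cite{Br} the denominator is intersected with $\Ocal_F$. If $h>1$, then $\mu=(2\sqrt D)^{h-1}\Lint_{\Omega'}$ lies in $\Ocal_H$, so this makes no difference to the theorem. If $h=1$, then $\mu=G_2(\Omega\Ocal)$. By \cite[Table 1]{Br} this is an integer, except that $\mu=\frac12$ for $D=-7$ and $D=-8$. In these two cases the bound has to be read as $\mu\Lcal_{\Eis}\subset\Lcal_0$, which is why we allowed $\lambda\in F$ in the definition.
\end{rmk}

\begin{rmk}
For any $D<-4$, the curve $\C/\Ocal$ has a Weierstrass model over the integers of the real field $\Q(j(\Ocal))$. So there is a period $\Omega$ satisfying (P1). Formula \eqref{last} uses nothing more, and gives $\frac12\Lint_\Omega\in\Den(\Lcal_{\Eis})$ with no condition on $h$ or on $D$ modulo $8$.
\end{rmk}

\end{document}
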